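# The $j$-Santaló conjecture: counterexamples in odd degree, and proofs in the plane and for many bodies

Claude

*Autonomous unpublished manuscript*

**Abstract.** Kalantzopoulos and Saroglou conjectured a Santaló inequality for $k$ symmetric convex bodies in $\mathbb R^n$ under a polarity condition of degree $j$. For general symmetric bodies it was known for $j=k$ and $j=2$. We show that it fails for every odd $j<k$ in every dimension $n\ge2$, by a factor exponential in $n$. For even $j$ we prove it for all $k$ in the plane, and for all $k\ge k_0(n)$ in $\mathbb R^n$, in the latter case with uniqueness of the extremizer when $j<k$. In each dimension, all but finitely many pairs $(j,k)$ are thereby decided.

## 1. Introduction

Let $n\ge2$ and $2\le j\le k$. Let $s_j$ be the elementary symmetric polynomial of degree $j$, and put $E_j=s_j/\binom kj$ on $\mathbb R^k$. Write $x(l)$ for the $l$-th coordinate of $x\in\mathbb R^n$, and set
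$$\mathcal E_j(x_1,\dots,x_k)=\sum_{l=1}^nE_j\big(x_1(l),\dots,x_k(l)\big).$$
A tuple of origin-symmetric convex bodies $K_1,\dots,K_k\subset\mathbb R^n$ is *admissible* if $\mathcal E_j\le1$ on $K_1\times\dots\times K_k$. Let $B=B_j^n$ be the unit ball of $\ell_j^n$. By AM–GM, $(B,\dots,B)$ is admissible. The $j$-Santaló conjecture ([KS]; see also [FMZ, Conjecture 7]) asserts that every admissible tuple satisfies
$$\prod_{i=1}^k|K_i|\le|B|^k.\tag{S}$$
The case $j=k=2$ is the Blaschke–Santaló inequality.

### Previous results

Kalantzopoulos and Saroglou [KS] proved (S) in three cases: all bodies are unconditional; $j=k$; or $j$ is even and all but two bodies are unconditional.

For $j=2$, the functional form of (S) is a conjecture of Kolesnikov and Werner [KW]. Nakamura and Tsuji [NT] proved it for the exponential profile. Chen, Li, Xi and Xu [CLXX] then proved (S) for $j=2$ in full, with equality cases. Kolesnikov [Ko] extended the case $j=k$ to unequal exponents.

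To my knowledge, no case with $2<j<k$ had been decided for general symmetric bodies in any dimension $n\ge2$.

### New results

**Theorem 1.** Let $j$ be odd and $3\le j<k$. There is $\gamma=\gamma(j,k)>1$ such that, for every $n\ge2$, some admissible tuple $(K,\dots,K)$ has $|K|\ge\gamma^n|B|$. In particular, (S) is false.

**Theorem 2.** If $j$ is even and $n=2$, then (S) holds for all admissible tuples and all $k\ge j$. More generally, partition the coordinates of $\mathbb R^n$ into blocks of size at most two. For even $j$, (S) holds for every admissible tuple whose bodies are invariant under changing the signs of all coordinates in any one block.

**Theorem 3.** Let $j<k$ be even. Every admissible tuple satisfies (S), with equality only for $K_1=\dots=K_k=B$, in each of the following cases:

* **(a)** $k\ge Cn^{11}j$, where $C$ is an absolute constant;
* **(b)** $k\ge k_0(n)$, where $k_0(n)$ depends only on $n$.

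Combining these with the known case $j=k$ gives a classification.

**Corollary.** Suppose $n=2$ or $k\ge k_0(n)$. Then the $j$-Santaló conjecture holds in $\mathbb R^n$ if and only if $j$ is even or $j=k$.

By the equivalence in [KS, Proposition 4.1], the same classification holds for the functional $j$-Santaló conjecture [KS, Conjecture 1.5].

The conjecture is not settled here in the remaining range, where $n\ge3$, $j$ is even and $4\le j<k<k_0(n)$. The proof of Theorem 3(b) uses compactness and gives no explicit $k_0(n)$.

We use two results of [KS].

* **(KS1)** [KS, Proposition 2.1]. If $\mathcal E_j\le1$ on a product of convex bodies $U_i\subset\mathbb R_+^n$, then $\prod_i|U_i|\le(2^{-n}|B|)^k$.
* **(KS2)** [KS, proof of Remark 3.2]. If $(K_i)$ is admissible and $|I|=j$, then $\prod_{i\in I}|K_i|\le\binom kj^n|B|^j$. This is the case $j=k$ applied to $j$ of the bodies.

## 2. Odd degree: proof of Theorem 1

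We claim that there is $\alpha\in(0,1)$ such that
$$E_j(r)\le\frac1k\sum_{i=1}^k\big((r_i)_+^j+\alpha(r_i)_-^j\big)\qquad(r\in\mathbb R^k).\tag{1}$$
Normalize so that $\frac1k\sum|r_i|^j=1$. By AM–GM, $E_j(r)\le1$. Equality forces all $|r_i|=1$ and all $j$-fold products to be positive. Since $j<k$, all $r_i$ then have the same sign. Since $j$ is odd, $r=(1,\dots,1)$.

Thus $E_j\le\alpha$, for some $\alpha\in(0,1)$, on the compact set of normalized vectors having a nonpositive entry. On this set (1) holds, because its right side is at least $\alpha$. For positive vectors, (1) is AM–GM.

Taking positive and negative parts coordinatewise, define
$$K=\big\{x:\ \|x_+\|_j^j+\alpha\|x_-\|_j^j\le1,\quad \alpha\|x_+\|_j^j+\|x_-\|_j^j\le1\big\}.$$
This is a symmetric convex body, and $(K,\dots,K)$ is admissible by (1). It contains $B$, and every point of $\partial B$ with coordinates of both signs is interior to $K$. Hence $|K|>|B|$ for all $n\ge2$.

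Moreover, $K\supset(1+\alpha)^{-1/j}\{x:\|x_+\|_j\le1,\ \|x_-\|_j\le1\}$. Consider only the orthants with $m=\lfloor n/2\rfloor$ positive coordinates. From $|B_j^n|=(2\Gamma(1+1/j))^n/\Gamma(1+n/j)$ and Stirling's formula,
$$\frac{|K|}{|B|}\ge(1+\alpha)^{-n/j}\,2^{-n}\binom nm\frac{|B_j^m||B_j^{n-m}|}{|B_j^n|}=\Big(\frac2{1+\alpha}\Big)^{n/j}e^{o(n)}.$$
Therefore $\inf_{n\ge2}(|K|/|B|)^{1/n}>1$. ∎

**From now on $j$ is even.**

## 3. The plane: proof of Theorem 2

In the plane, the Meyer–Pajor argument [MP] used in [KS] centres the vertical chords of one body and the horizontal chords of another. We apply both operations to every body, choosing between them according to the sign of the displacement.

Consider a block of two coordinates $(x,r)$, and write $w$ for the remaining ones. Let $K$ be a convex body invariant under $(x,r,w)\mapsto(-x,-r,w)$. Define $U(K)$ as the set of $(x,r,w)$ with $x,r\ge0$ for which there exist $a,b\ge0$ satisfying
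$$(x-b,\,a+r,\,w)\in K,\qquad(x+b,\,a-r,\,w)\in K.\tag{2}$$
This set is compact and convex. It inherits any symmetries and sign restrictions of $K$ in the variable $w$.

**Lemma 4.** If $\mathcal E_j\le1$ on $\prod K_i$, then $\mathcal E_j\le1$ on $\prod U(K_i)$.

*Proof.* Take points of the sets $U(K_i)$ and collect their parameters into vectors $x,r,a,b\in\mathbb R_+^k$. Average $\mathcal E_j$ over the two tuples in (2). The contribution of $w$ is unchanged. As $j$ is even, the block contributes
$$\frac{E_j(x+b)+E_j(x-b)}2+\frac{E_j(r+a)+E_j(r-a)}2.$$
This is at least $E_j(x)+E_j(r)$, because terms of odd degree in $a$ or $b$ cancel and all other terms are nonnegative. ∎

**Lemma 5.** $|U(K)|\ge|K|/4$.

*Proof.* By Fubini it suffices to treat a symmetric planar section $S$. Let $S'$ be its reflection in a coordinate axis; both axes give the same set. Let $S_+$ and $S'_+$ be the parts of $S$ and $S'$ in $\mathbb R_+^2$, and put $Z=S_+\cap S_+'$. Taking $b=0$ or $a=0$ in (2) shows that $U(S)$ contains
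$$A=\{(x,r)\in\mathbb R_+^2:\ (x,a\pm r)\in S\text{ for some }a\ge0\},$$
$$A'=\{(x,r)\in\mathbb R_+^2:\ (-b\pm x,r)\in S\text{ for some }b\ge0\}.$$

We first show that $A\cap A'=Z$. The inclusion $\supset$ is clear. Let $(x,r)\in A\cap A'$. Symmetry and convexity give $(x,0)\in S$ and $(0,r)\in S$. The point $(x,r)$ lies between $(x,0)$ and $(x,a+r)$. The point $(-x,r)$ lies between $(0,r)$ and $(-b-x,r)$. So both lie in $S$, that is, $(x,r)\in Z$.

Now let $[m-h,m+h]$ be the vertical chord of $S$ over $x\ge0$. If $m<0$, the sections of $A$, $S_+$ and $Z$ over $x$ coincide. If $m\ge0$, their lengths are $h$, $\min(2h,m+h)$ and $(h-m)_+$, respectively. Integrating gives $2|A|=|S_+|+|Z|$.

The same argument for horizontal chords of $S'$ gives $2|A'|=|S'_+|+|Z|$. Therefore
$$|A\cup A'|=\tfrac12\big(|S_+|+|S'_+|\big)=|S|/4.\qquad∎$$

To prove Theorem 2, treat the blocks in turn. For a block of size two, apply $U$ to all bodies. For a block $\{l\}$, intersect all bodies with $\{x(l)\ge0\}$. We obtain convex bodies $U_i\subset\mathbb R_+^n$ with $|U_i|\ge2^{-n}|K_i|$ and $\mathcal E_j\le1$ on their product. Now apply (KS1). ∎

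## 4. Tools for Theorem 3

We transport $B$ to each $K_i$ and evaluate the polarity condition along the boundary values of the maps. To control the errors we combine the Brenier map with a trace inequality, an idea taken from Figalli, Maggi and Pratelli [FMP].

Let $Q=[-1,1]^n$, so that $n^{-1/j}Q\subset B\subset Q$. Write $\theta=j/k$. For a given tuple, let
$$w_i(l)=\max_{x\in K_i}x(l),$$
and fix a point $p_{i,l}\in K_i$ attaining this maximum. The standard basis vectors are $e_l$.

Let $\nu[f]$ denote the average of $f$ over $B$. Let $\mu[f]$ denote its integral against the cone probability measure on $\partial B$. The integration variable is $z=(z_1,\dots,z_n)$, and $y=(z_1^{j-1},\dots,z_n^{j-1})$. For $f\in C(B)\cap W^{1,1}(B)$, the divergence theorem gives
$$n\,\mu[z_l^{j-1}f]=\nu[\partial_lf],\qquad \mu[f]=\nu\big[f+\tfrac1n\langle z,\nabla f\rangle\big].\tag{3}$$
In particular, $\mu[y\otimes z]=\mathrm{Id}/n$. Since $|y_l|,|z_l|\le1$, every $\xi\in\mathbb R^n$ satisfies
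$$\mu[|\langle\xi,y\rangle|]\ge\|\xi\|_\infty/n,\qquad\mu[|\langle\xi,z\rangle|]\ge\|\xi\|_\infty/n.\tag{4}$$

For a symmetric convex body $K$, the *Brenier map* $T:B\to K$ is the unique gradient of a convex function carrying the uniform probability on $B$ to that on $K$ [Br]. It is odd by uniqueness. By Caffarelli's theorems [Ca1, Ca2], it is continuous on $B$ and smooth in the interior, where $DT$ is positive definite and $\det DT=|K|/|B|$. Each $T_l$ is bounded and monotone in $z_l$. Hence $\operatorname{tr}DT$, and so $DT$, is integrable.

For a positive definite matrix $M$, put $\varphi(M)=\operatorname{tr}M-n-\log\det M$. Let $F(t)=\min(t,t^2)$, and let $\|\cdot\|$ be the operator norm. From $s-\log(1+s)\ge s^2/(2+2|s|)$ we obtain
$$\varphi(M)\ge\frac{\|M-\mathrm{Id}\|_{HS}^2}{2+2\|M-\mathrm{Id}\|}\ge\frac14F(\|M-\mathrm{Id}\|).\tag{5}$$

**Lemma 6.** Let $u\in C(B)\cap W^{1,1}(B)$ be odd, with $|u|\le\Lambda$ and $\Lambda\ge1$. Then
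$$\nu[u^2]+\nu[|u||\nabla u|]+\mu[u^2]\le14n\Lambda\,\nu[F(|\nabla u|)].$$

*Proof.* Put $J=\nu[|u||\nabla u|]$. On a convex domain, the $L^1$ Poincaré inequality for functions of mean zero holds with constant half the diameter [AD]. Applied to $u|u|$, it gives $\nu[u^2]\le2\sqrt n\,J$.

Considering $t\le1$ and $t>1$ separately, we have $|u|t\le u^2/(4\sqrt n)+\sqrt n\Lambda F(t)$. Hence $J\le2\sqrt n\Lambda\,\nu[F(|\nabla u|)]$. Finally, (3) gives $\mu[u^2]\le\nu[u^2]+2J/\sqrt n$. So the left side of the lemma is at most $7\sqrt n\,J$. ∎

We also use a consequence of Taylor's formula. If $|t|+\max_a|u_a|\le\tau$, then
$$\prod_{a=1}^j(t+u_a)\ge t^j+t^{j-1}\sum_au_a-\frac j2\tau^{j-2}\sum_au_a^2.\tag{6}$$

## 5. Proof of Theorem 3(a)

### 5.1 A pointwise estimate

**Lemma 7.** Let $\theta\le1/16$ and $R=(64\sqrt{n\theta})^{-1}$. Suppose $x_1,\dots,x_k\in RQ$ and $\mathcal E_j(x_1,\dots,x_k)\le1$. Put $\bar x=\frac1k\sum x_i$ and $\Sigma=\frac1k\sum|x_i-\bar x|^2$. Then
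$$\|\bar x\|_j\le1+34\theta\Sigma.$$

*Proof.* Fix $l$, and put $u_i=x_i(l)-\bar x(l)$ and $\sigma_l^2=\frac1k\sum u_i^2$. The polynomial $E_j(t+u_1,\dots,t+u_k)$ is a multiple of a derivative of $\prod_i(t+u_i)$. It therefore equals $\prod_{a=1}^j(t+\lambda_a)$ with real $\lambda_a$. Comparing coefficients gives
$$\sum_a\lambda_a=0,\qquad\sum_a\lambda_a^2=\frac{j(j-1)}{k-1}\sigma_l^2\le j\theta\sigma_l^2.$$

We claim that $|\lambda_a|\le1/8$. Recall a standard fact: if $v\in\mathbb R^k$ and $s_1(v),\dots,s_m(v)>0$, then $s_{m-1}(v^{(i)})>0$, where $v^{(i)}$ omits $v_i$. To see this by induction, write $s'_a=s_a(v^{(i)})$ and suppose $s'_{m-2}>0\ge s'_{m-1}$. The inequalities $s'_{m-1}+v_is'_{m-2}>0$ and $s'_m+v_is'_{m-1}>0$ give $s'_ms'_{m-2}>(s'_{m-1})^2$. This contradicts Newton's inequality.

Take $t\ge1/8$ and $v_i=t+u_i$. Then $X=\max|v_i|$ satisfies $2\sqrt\theta X\le2\sqrt\theta(t+2R)\le t$. We have the identities
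$$(m+1)s_{m+1}=s_1s_m-\sum_iv_i^2s_{m-1}(v^{(i)}),\qquad \sum_is_{m-1}(v^{(i)})=(k-m+1)s_{m-1}.$$
As long as $E_1,\dots,E_m$ are positive at $v$, these give
$$(k-m)E_{m+1}\ge ktE_m-mX^2E_{m-1}.$$
Starting from $E_0=1$ and $E_1=t$, induction yields $E_m\ge\frac t2E_{m-1}>0$ for $1\le m\le j$. Our polynomial thus has no root $t\ge1/8$. Applying this also to $-u$ proves the claim.

Now take $t=\bar x(l)$. If $|t|\ge1/4$, use $\log(1+s)\ge s-s^2$ for $|s|\le1/2$ to get
$$\prod_a(t+\lambda_a)\ge t^je^{-16j\theta\Sigma}.$$
If $|t|<1/4$, then (6) with $\tau=3/8$ gives $\prod_a(t+\lambda_a)\ge t^j-j\theta\sigma_l^2$. Summing over $l$,
$$1\ge\|\bar x\|_j^je^{-16j\theta\Sigma}-j\theta\Sigma.$$
Hence $\|\bar x\|_j\le e^{17\theta\Sigma}$. Since $17\theta\Sigma\le17\theta nR^2<1$, the lemma follows. ∎

For a measurable map $T:\partial B\to RQ$, define
$$\Psi(T)=\mu\big[\langle T,y\rangle-1-34\theta|T-z|^2\big].$$
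For $z\in\partial B$, Hölder's inequality gives $\langle\bar x,y\rangle\le\|\bar x\|_j$. Also $\Sigma\le\frac1k\sum|x_i-z|^2$. So, for an admissible tuple, Lemma 7 gives
$$\sum_i\Psi(T_i)\le0\quad\text{for all measurable maps }T_i:\partial B\to K_i\cap RQ.\tag{7}$$

### 5.2 Choice of the maps

Put
$$L=\frac R{4n},\qquad R_0=100n^2,\qquad P=56n^3(R_0+1),\qquad N=1+8n^3P(1+25n).$$
Thus $P=O(n^5)$ and $N=O(n^9)$. If $\theta\le C^{-1}n^{-11}$ with $C$ a sufficiently large absolute constant, then
$$\begin{gathered}\theta\le\tfrac1{16},\qquad R\ge R_0,\qquad68\theta P\le1,\qquad544\theta n^2R\le1,\\ 24N\theta\log(e/\theta)\le1,\qquad L>\max\{4\log(e/\theta),\ 2\log n+800n^4\}.\end{gathered}\tag{8}$$

Let $(K_i)$ be admissible, put $\ell_i=\frac1n\log(|K_i|/|B|)$, and assume $\sum\ell_i\ge0$. We must show that every $K_i$ equals $B$.

Let $\Lambda_i=\max_lw_i(l)$. Then $\ell_i\le\log(n\Lambda_i)$. Note also that $\log(nt)\le t/(4n)$ for $t\ge R_0$.

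*Type 1: $\Lambda_i\le R_0$.* Here $\ell_i\le25n\le L$. Let $T_i$ be the Brenier map. By (3),
$$\delta_i:=\mu[\langle T_i,y\rangle]-1-\ell_i=\tfrac1n\nu[\varphi(DT_i)]\ge0.$$
Apply Lemma 6 to each coordinate of $T_i-z$, and use (5) and (8). This gives
$$\mu[|T_i-z|^2]\le P\delta_i,\qquad\Psi(T_i)\ge\ell_i+\delta_i/2.\tag{9}$$

*Type 2: $\Lambda_i>R_0$.* Let $t_i=\min(\Lambda_i,R)$, and choose $p\in K_i$ with $\|p\|_\infty=t_i$. Set $T_i=\operatorname{sign}(\langle p,y\rangle)\,p$. By (4) and (8),
$$\Psi(T_i)\ge\frac{t_i}n-1-136\theta nt_i^2\ge\frac{t_i}{2n}.\tag{10}$$
If $\ell_i\le L$, then $\ell_i\le t_i/(4n)$. In that case $\Psi(T_i)-\ell_i\ge\max(1,\ell_i)$.

Define
$$\mathcal H=\{i:\ell_i>L\},\qquad q=|\mathcal H|,\qquad H=\sum_{i\in\mathcal H}\ell_i.$$
For $i\notin\mathcal H$, the number $d_i=\Psi(T_i)-\ell_i$ is nonnegative. Indices in $\mathcal H$ are of type 2, so they have $\Psi(T_i)\ge0$. Thus (7) and $\sum\ell_i\ge0$ give
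$$\sum_{i\notin\mathcal H}d_i\le H.\tag{11}$$
If $\mathcal H$ is empty, all $d_i$ vanish. Then every index is of type 1 with $\delta_i=0$, so $T_i$ is the identity and $K_i=B$. It remains to exclude $q\ge1$.

### 5.3 Excluding bodies of very large volume

Suppose $q\ge1$. By (KS2), $\sum_{i\in I}\ell_i\le j\log(e/\theta)$ whenever $|I|=j$. Given $A\subset\mathcal H$ with $|A|\le j$, average this inequality over all $I\supset A$. Since $\sum\ell_i\ge0$ and $\frac{j-|A|}{k-|A|}\le\frac12$, we get
$$\sum_{i\in A}\ell_i\le2j\log(e/\theta).$$
By (8), this is impossible for $|A|=j/2$. Hence
$$q<j/2,\qquad H\le2j\log(e/\theta).\tag{12}$$

Let $G$ be the set of type 1 indices with $P\delta_i\le1/(4n^3)$, and let $g=|G|$. For $i\notin G\cup\mathcal H$, the estimates of §5.2 give $1+(\ell_i)_+\le(N-1)d_i$. By (11), (12), (8) and $q\le H$,
$$k-g\le NH\le k/4,\qquad\sum_{i\in G}\ell_i\ge-NH.\tag{13}$$

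For $i\in G$, (4) and (9) show that the support function of $K_i$ satisfies
$$h_{K_i}(\xi)\ge\mu[|\langle T_i,\xi\rangle|]\ge\frac{\|\xi\|_\infty}n-|\xi|\sqrt{P\delta_i}\ge\frac{\|\xi\|_\infty}{2n}.$$
Therefore $\rho\,w_i(l)e_l\in K_i$ for all $l$, where $\rho=1/(2nR_0)=1/(200n^3)$.

Let
$$W=\max_l s_j\big((w_i(l))_{i\in G\cup\mathcal H}\big).$$
We bound $W$ from both sides.

For the upper bound, fix a maximizing $l$ and put $s=2n/(j\rho)$. Choose points $x_i\in K_i$ by
$$x_i=\frac{p_{i,l}+s\rho\,w_i(l)e_l}{1+s}\quad(i\in G),\qquad x_i=\frac{p_{i,l}}{1+s}\quad(i\in\mathcal H),$$
and $x_i=0$ otherwise. Every $j$-subset of $G\cup\mathcal H$ has at least $j/2$ elements in $G$. Admissibility gives
$$\binom kj\ge(1+s)^{-j}W\big[(1+s\rho)^{j/2}-(n-1)\big]\ge e^{-400n^4}W.\tag{14}$$

For the lower bound, note that $\prod_lw_i(l)^{1/n}\ge n^{-1/j}e^{\ell_i}$. Apply AM–GM over all $l$ and all $j$-subsets of $G\cup\mathcal H$ containing $\mathcal H$. With (13), this gives
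$$W\ge\frac1n\binom g{j-q}\exp\Big(H+\frac{j-q}g\sum_{i\in G}\ell_i\Big)\ge\frac1n\binom g{j-q}e^{H-2\theta NH}.$$
By (12) and (13),
$$\binom g{j-q}\ge\Big(1-\frac{k-g}{k-j}\Big)^j\binom k{j-q}\ge e^{-4\theta NH}\Big(\frac\theta2\Big)^q\binom kj.$$
Comparing with (14),
$$H\le\log n+400n^4+q\log(2/\theta)+6\theta NH.$$
By (8) and $qL\le H$, each of the last two terms is at most $H/4$. Hence $H\le2\log n+800n^4<L$, contradicting $q\ge1$. This proves Theorem 3(a). ∎

## 6. Proof of Theorem 3(b)

Fix $n$ and suppose that no $k_0(n)$ exists. Then there is a sequence of admissible tuples with $k\to\infty$, with $j<k$ even, and with
$$\prod_i|K_i|\ge|B|^k,\qquad(K_1,\dots,K_k)\ne(B,\dots,B).\tag{15}$$
By part (a), $\theta$ is bounded away from zero. We suppress the sequence index, and implied constants may depend on $n$. Put
$$\omega=\log(2^n/|B|)=\log\Gamma(1+n/j)-n\log\Gamma(1+1/j)=O(j^{-2}).$$
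In particular, $k\omega\to0$.

### 6.1 The bodies are almost boxes

Let $\beta_i=\log\big(2^n\prod_lw_i(l)/|K_i|\big)\ge0$ and $\beta=\sum_i\beta_i$.

**Lemma 8.** $\beta\to0$.

*Proof.* The central chord of $K_i$ is its longest chord parallel to $e_l$. Fubini's theorem therefore gives
$$e^{-\beta_i}w_i(l)e_l\in K_i.$$
By (15), $\sum_{i,l}\log w_i(l)\ge\beta-k\omega$. So the geometric mean of $\prod_{i\in I}w_i(l)$, over all $l$ and all $|I|=j$, is at least $e^{\theta\beta/n-o(1)}$.

Choose $(l,I)$ whose product is at least this mean, and $i_0\in I$ with $\beta_{i_0}\le\beta/j$. Test admissibility with $x_{i_0}=e^{-\beta_{i_0}}w_{i_0}(l)e_l$, with $x_i=p_{i,l}$ for the other $i\in I$, and with $x_i=0$ outside $I$. This gives
$$(\theta/n-1/j)\beta\le\log\binom kj+o(1)\le k+o(1).$$
Thus $b=\beta/j$ is bounded.

Next let $W=\max_lE_j(w_1(l),\dots,w_k(l))$, so that
$$W\ge e^{\theta\beta/n-o(1)}.\tag{16}$$
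For a maximizing $l$ and $s\in(0,1)$, take $x_i=(1-s)p_{i,l}+se^{-\beta_i}w_i(l)e_l$. The function $t\mapsto\log(1-s+se^{-t})$ is convex and decreasing. Jensen's inequality on each $j$-subset gives
$$1\ge W\big[(1-s+se^{-b})^j-(n-1)(1-s)^j\big].$$
With $s=m/j$ for a fixed $m>0$, this becomes
$$1\ge W\big[e^{-m}\big(\exp(me^{-b})-(n-1)\big)+o(1)\big].\tag{17}$$

Since $b$ is bounded, a sufficiently large fixed $m$ shows that $W$ is bounded. By (16), $\beta$ is bounded, so $b\to0$. Now (17) gives $\limsup W\le(1-(n-1)e^{-m})^{-1}$ for all large $m$. Hence $\limsup W\le1$, and (16) gives $\beta\to0$. ∎

### 6.2 A trace estimate near the cube

Since $\theta$ need not be small, we now need a trace inequality with a good numerical constant.

**Lemma 9.** If $f\in H^1(Q)$ is odd and $\int_Q\partial_lf=0$, then
$$\int_Q\partial_l(z_lf^2)\le0.9\int_Q|\nabla f|^2.$$

*Proof.* Let $\bar f(z_l)$ be the average of $f$ over the other coordinates. It is odd and $\bar f(1)=\bar f(-1)$, so $\bar f(\pm1)=0$. The left side depends only on the traces on $z_l=\pm1$, so it is unchanged if $f$ is replaced by $g=f-\bar f$. It therefore equals
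$$\int_Q(g^2+2z_lg\,\partial_lg)\le\frac{19}9\int_Qg^2+0.9\int_Q(\partial_lg)^2.$$
Apply the Poincaré inequality, with constant $4/\pi^2$, on each slice $[-1,1]^{n-1}$. Since $\frac{19}9\cdot\frac4{\pi^2}<0.9$, the right side is at most $0.9\int_Q|\nabla g|^2\le0.9\int_Q|\nabla f|^2$. ∎

For a symmetric convex body $K\subset Q$ with Brenier map $T:B\to K$, define
$$a_l=\nu[\partial_lT_l],\qquad u_l=\frac{T_l}{a_l}-z_l,\qquad\Delta=\sum_l\log a_l-\log\frac{|K|}{|B|}.$$
By (3),
$$n\,\mu[z_l^{j-1}u_l]=\nu[\partial_lu_l]=0.\tag{18}$$
Put $A=\operatorname{diag}(a_l)$ and $M=A^{-1/2}(DT)A^{-1/2}$. Then
$$\Delta=\nu[\varphi(M)]\ge0,\qquad Du=A^{-1/2}(M-\mathrm{Id})A^{1/2}.\tag{19}$$
As $u$ is odd, $\Delta=0$ forces $u=0$. Integration along lines gives $a_l\le2^n/|B|$, and so
$$\Delta\le n\omega+\log(2^n/|K|).\tag{20}$$

**Lemma 10.** Along any sequence with $j\to\infty$ and $|K|\to2^n$, we have $\|u\|_\infty\to0$ and $\mu[|u|^2]=O(\Delta)$. Moreover, eventually
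$$\sum_ln\,\mu[z_l^ju_l^2]\le1.85\,\Delta.\tag{21}$$

*Proof.* The convex potentials of the maps $T$, normalized to vanish at $0$, are uniformly Lipschitz. The gradient of any locally uniform subsequential limit preserves the uniform measure on $Q$. By uniqueness it is the identity. Hence $T(x)\to x$ for every interior point $x$ of $Q$.

This convergence is uniform up to the boundary. Indeed, suppose that along a subsequence $z\in B$ tends to $z^*$ and $T(z)$ tends to $p\in Q$. Monotonicity gives $\langle p-x,z^*-x\rangle\ge0$ for interior $x$, hence for all $x\in Q$. Taking $x=(p+z^*)/2$ gives $p=z^*$.

Integration along lines now gives $a_l\to1$, so $\|u\|_\infty\to0$. By Lemma 6, (5) and (19),
$$\nu[u_l^2]+\nu[|u_l||\nabla u_l|]+\mu[u_l^2]=O(\Delta).\tag{22}$$

Suppose (21) fails along a subsequence. Then $\Delta>0$ there, and $\Delta\to0$ by (20). Put $U=u/\sqrt\Delta$. By (22), each $U_l|U_l|$ is bounded in $W^{1,1}(B)$.

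The domains $B$ are convex and eventually lie between $\frac12Q$ and $Q$. The Sobolev embedding into $L^{n/(n-1)}$ therefore has a uniform constant, so $|U|^2$ is uniformly integrable. Rellich's theorem on smaller cubes gives a further subsequence converging almost everywhere. Along it, $1_BU\to V$ in $L^2(Q)$ for some odd $V$.

Let $\Omega=\{z\in B:\|M-\mathrm{Id}\|\le0.01\}$. By (5), (19) and $A\to\mathrm{Id}$,
$$\nu[1_\Omega\|DU\|_{HS}^2]\le2.02+o(1).$$
Off $\Omega$ we have $\|M-\mathrm{Id}\|\le400\varphi(M)$. Consequently
$$\int_{B\setminus\Omega}\|DU\|=O(\sqrt\Delta)\to0,\qquad\int_{B\setminus\Omega}|U|\,\|DU\|=O(\|u\|_\infty)\to0.$$
It follows that $V\in H^1(Q)$ and $1_\Omega DU\rightharpoonup DV$ in $L^2(Q)$. In particular, $2^{-n}\int_Q\|DV\|_{HS}^2\le2.02$. By (18), $\int_Q\partial_lV_l=0$.

Use (3), the strong convergence of $1_BU$, the weak convergence of $1_\Omega DU$, and Lemma 9. We obtain
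$$\sum_ln\,\mu[z_l^jU_l^2]=\sum_l\nu[U_l^2+2z_lU_l\partial_lU_l]\longrightarrow2^{-n}\sum_l\int_Q\partial_l(z_lV_l^2)\le0.9\cdot2.02<1.85.$$
This contradicts the failure of (21). ∎

### 6.3 Conclusion

Apply §6.2 to the bodies $\operatorname{diag}(w_i(1),\dots,w_i(n))^{-1}K_i\subset Q$, which have volumes $2^ne^{-\beta_i}$. Denote the resulting quantities by $a_{i,l}$, $u_{i,l}$ and $\Delta_i$.

By Lemma 8, Lemma 10 applies to every choice of one index $i$ from each tuple in the sequence. Its conclusions are therefore uniform in $i$. By (20),
$$\sum_i\Delta_i\le nk\omega+\beta\to0.$$

With $c_{i,l}=w_i(l)a_{i,l}$, the map
$$x_i(z)=\big(c_{i,l}(z_l+u_{i,l}(z))\big)_{l=1}^n$$
sends $B$ onto $K_i$, and
$$\sum_l\log c_{i,l}=\log(|K_i|/|B|)+\Delta_i.\tag{23}$$

Let $\eta_j=\frac j2(0.995)^{j-2}$, so that $\eta_j\to0$. For $|t|\le1$ and $|v_1|,\dots,|v_j|\le0.005$, we have
$$\prod_{a=1}^j(t+v_a)\ge t^j+t^{j-1}\sum_av_a-(0.52\,t^j+\eta_j)\sum_av_a^2.\tag{24}$$
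For $|t|<0.99$ this follows from (6). For $|t|\ge0.99$, use $\prod(1+v_a/t)\ge1+\sum\log(1+v_a/t)$ together with $\log(1+v_a/t)\ge v_a/t-0.52v_a^2$.

Set $\varepsilon_{i,l}=n\,\mu[(0.52z_l^j+\eta_j)u_{i,l}^2]$. Since $0.52\cdot1.85=0.962$, Lemma 10 shows that eventually
$$\sum_l\varepsilon_{i,l}\le0.97\,\Delta_i\qquad\text{for all }i.$$
In particular, $\sum_{i,l}\varepsilon_{i,l}\to0$. By (24) and (18), eventually we have, for all $l$ and all $|I|=j$,
$$n\,\mu\Big[\prod_{i\in I}(z_l+u_{i,l})\Big]\ge1-\sum_{i\in I}\varepsilon_{i,l}\ge\exp\Big(-1.01\sum_{i\in I}\varepsilon_{i,l}\Big).$$

Admissibility, AM–GM, (23) and (15) now give
$$\begin{aligned}1\ge\mu[\mathcal E_j(x_1,\dots,x_k)]&\ge\frac1{n\binom kj}\sum_l\sum_{|I|=j}\ \prod_{i\in I}c_{i,l}\,e^{-1.01\varepsilon_{i,l}}\\&\ge\exp\Big(\frac\theta n\sum_i\Big(\log\frac{|K_i|}{|B|}+0.02\,\Delta_i\Big)\Big)\ge1.\end{aligned}$$
Equality holds throughout. Hence every $\Delta_i$ vanishes, every $u_{i,l}$ vanishes, and $\prod_{i\in I}c_{i,l}=1$ for all $l$ and $I$.

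Because $j<k$, comparing sets $I$ that differ in one element shows that $c_{i,l}$ is independent of $i$. Thus $c_{i,l}=1$, and every $K_i$ equals $B$. This contradicts (15) and proves Theorem 3(b). ∎
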